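\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\par\medskip}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\HSP}{\mathsf{HSP}}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title[Strongly abelian algebras in solvable varieties]
{Strongly abelian algebras in abelian and solvable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03C05; Secondary: 08A05, 08A30, 08B15}
\keywords{Abelian algebra, minimal variety, quasi-affine algebra,
solvable variety, strongly abelian congruence, term condition}

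\begin{abstract}
Kearnes, Kiss and Szendrei found a nontrivial strongly abelian
subvariety in every nonaffine abelian variety. We show that a solvable
variety has a nontrivial strongly abelian member as soon as one of its
abelian members is not affine, although it need not have a nontrivial
strongly solvable subvariety. For abelian varieties we extend the
dichotomy to all congruences: each member has a largest strongly abelian
congruence, the quotient is quasi-affine, and the congruence lattice
modulo strongly abelian intervals is a modular lattice of submodules.
\end{abstract}

\maketitle

\section{Background}\label{back}

The subject of this paper is the division of abelian algebras into
those that resemble modules and those that resemble sets. In locally
finite varieties this division is governed by tame congruence theory.
Szendrei \cite{sz1,sz2} and Kearnes, Kiss and Valeriote \cite{kkv}
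classified the minimal, locally finite, abelian varieties; see also
\cite{ks1}. The paper \cite{kkv} reaches beyond abelian varieties. It
shows that a minimal, locally finite, locally solvable variety is affine
or strongly abelian, and that a locally finite variety generated by
nilpotent algebras is congruence permutable unless it has a nontrivial
locally strongly solvable subvariety. The two kinds of behavior can also
be separated inside one finite solvable algebra, whose congruence
lattice becomes modular when the strongly solvable intervals are
collapsed \cite[Chapter~7]{hm}.

Much less is known without finiteness. Using \cite{kk,ks2}, Kearnes,
Kiss and Szendrei showed in \cite{kks-free} that a nonaffine abelian
variety has a member $\m A$ with a nontrivial strongly abelian
congruence $\theta$. They built an algebra $\m S_{\m A,\theta}$ from
these data, and left open whether it is strongly abelian. In
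\cite{kks} they showed that it has a nontrivial strongly abelian
quotient, and deduced their main theorem: every nonaffine abelian
variety has a nontrivial strongly abelian subvariety. Comparing this
theorem with the locally finite theory suggests three goals.

\bigskip

\noindent
{\bf Goal 1.} Find strongly abelian algebras in varieties that are only
assumed to be solvable.

\bigskip

\noindent
{\bf Goal 2.} Separate the module-like part from the strongly abelian
part of every algebra in an abelian variety.

\bigskip

\noindent
{\bf Goal 3.} Decide whether Goal 1 can be met by a whole subvariety.

\bigskip

Goal 1 is reached in Theorem~\ref{solvable}. \emph{If the $2$-generated
members of a variety are solvable, and some abelian member is not
affine, then the variety has a nontrivial strongly abelian member.}
This member can be chosen to be a reduct of a possibly infinite matrix
power of the $2$-element pointed set. In particular, a minimal solvable
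variety is affine or is generated by such an algebra.

Goal 2 is reached in Theorem~\ref{structure}. \emph{Every algebra in an
abelian variety has a largest strongly abelian congruence, and the
quotient is quasi-affine.} The variety determines a ring $R$ and an
ideal $I=I^2$. After the strongly abelian intervals are collapsed, each
congruence lattice becomes the lattice of those submodules $N$ of an
$R$-module that satisfy $IN=N$. The variety is strongly abelian exactly
when $I=0$, and affine exactly when $I=R$. We also give equations for
the largest strongly abelian subvariety, and we answer the question
about $\m S_{\m A,\theta}$ affirmatively. The main theorem of \cite{kks}
is contained in item (4) of Theorem~\ref{structure}.

Goal 3 is settled negatively in Theorem~\ref{example}. \emph{There is a
minimal variety of $2$-step nilpotent algebras that has no Maltsev term
and is not strongly solvable.} Thus Theorem~\ref{solvable} cannot be
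strengthened to yield a subvariety, and minimal solvable varieties need
not be abelian.

Apart from textbook facts, the proofs are self-contained. Arguments
adapted from earlier papers are credited where they occur.

\section{Terminology and notation}\label{prelim}

In Sections~\ref{prelim}--\ref{abelian} we reserve one variable $o$ as a
parameter. Any term may contain $o$, but $o$ is not listed among its
variables and is not counted in its arity. A \emph{closed} term has no
variable other than $o$. When we compute in an algebra, $o$ has some
fixed value.

If $\alpha\in\Con(\m A)$, then an \emph{$\alpha,\alpha$-matrix} is a
matrix
\begin{equation}\label{matrix}
\begin{bmatrix}
t(\wec a,\wec u)&t(\wec a,\wec v)\\
t(\wec b,\wec u)&t(\wec b,\wec v)
\end{bmatrix}
=\begin{bmatrix}p&q\\r&s\end{bmatrix},
\end{equation}
where $t$ is a polynomial, $\wec a\equiv_\alpha\wec b$ and
$\wec u\equiv_\alpha\wec v$. Interchanging the rows or the columns,
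transposing, or applying a unary polynomial gives another such matrix.
The congruence $\alpha$ is
\begin{itemize}
\item \emph{abelian} if $p=q$ implies $r=s$ in all these matrices (the
\emph{term condition});
\item \emph{strongly abelian} if, in addition, $q=r$ implies $r=s$.
Equivalently, $t(\wec a,\wec u)=t(\wec b,\wec v)$ implies
$t(\wec c,\wec u)=t(\wec c,\wec v)$ whenever
$\wec a\equiv_\alpha\wec b\equiv_\alpha\wec c$ and
$\wec u\equiv_\alpha\wec v$ (the \emph{strong term condition}).
\end{itemize}
An algebra is (strongly) abelian if its total congruence $1$ is. It is
\begin{itemize}
\item \emph{(strongly) solvable} if it has congruences
$0=\alpha_0\le\dots\le\alpha_k=1$ with every $\alpha_{i+1}/\alpha_i$
(strongly) abelian;
\item \emph{affine} if it is abelian and has a Maltsev term;
\item \emph{quasi-affine} if it embeds in an algebra whose operations
are polynomial operations of a module.
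\end{itemize}
A variety has one of these properties if all its members do.

Distinct elements $a,b$ form a \emph{Maltsev pair} if some polynomial
$m$ satisfies the Maltsev identities on $\{a,b\}$. A strongly abelian
congruence contains no Maltsev pair, since $m(a,b,b)=m(a,a,a)$ would
give $m(a,a,b)=m(a,a,a)$. Hence a strongly solvable algebra has none.

\begin{lm}\label{cross}
If $\kappa(x,y)$ is a commutative polynomial of an abelian algebra, then
$\kappa(p,s)=\kappa(q,r)$ for every $1,1$-matrix \eqref{matrix}.
\end{lm}

\begin{proof}
Use the term condition to change the underlined $\wec a$ to $\wec b$ in
\[
\kappa\big(t(\wec a,\wec u),t(\underline{\wec a},\wec v)\big)=
\kappa\big(t(\wec a,\wec v),t(\underline{\wec a},\wec u)\big).\qedhere
\]
\end{proof}

An $n$-ary \emph{selection} on a nonempty set $X$ consists of a
partition of $X$ into possibly empty sets $X_0,\dots,X_n$ and maps
$\psi_i\colon X_i\to X$ for $1\le i\le n$. For any pointed set $(P,0)$
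it defines an operation $f$ on $P^X$:
\[
f(a_1,\dots,a_n)(\xi)=
\begin{cases}
0&\text{if }\xi\in X_0,\\
a_i(\psi_i(\xi))&\text{if }\xi\in X_i,\ i\ge1.
\end{cases}
\]
These are the operations of the matrix power of $(P,0)$ with index set
$X$. A \emph{selection algebra} is an algebra on $P^X$ whose operations
are selections. Checking one coordinate at a time shows that it is
strongly abelian. Its identities do not depend on $P$ as long as
$|P|>1$.

We shall also use the linearization of an algebra, as in
\cite{quack,ks2}. Let $\widehat A$ be the abelian group with generators
$[a]$, $a\in A$, and relations $[p]+[s]=[q]+[r]$ for all $1,1$-matrices.
For $\theta\in\Con(\m A)$ let $M(\theta)$ be the subgroup generated by
the differences $[b]-[a]$ with $(a,b)\in\theta$, and put $M(\m A)=M(1)$.
Unary polynomials act on $\widehat A$ and preserve each $M(\theta)$. By
the defining relations, the action of $t(x,\wec u)$ on $M(\m A)$ does
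not depend on $\wec u$ or on the value of $o$. Thus the $i$th variable
of a term $t$ determines an endomorphism $\partial_it$ of $M(\m A)$,
called its \emph{coefficient}, and
\begin{equation}\label{linear}
[t(\wec b)]-[t(\wec a)]=\sum_i(\partial_it)\big([b_i]-[a_i]\big).
\end{equation}
It follows that coefficients obey the chain rule. We may therefore make
$M(\m A)$ into a member of $\HSP(\m A)$ by letting $o=0$ and letting $t$
act as $\sum_i(\partial_it)x_i$.

\section{Solvable varieties}\label{solv}

We pass from a nonaffine abelian algebra to a selection algebra in three
steps, only the second of which uses solvability. We construct
\begin{enumerate}
\item[(I)] a nontrivial ordered algebra whose least element forms a
subuniverse;
\item[(II)] a nontrivial strongly abelian algebra with a $1$-element
subuniverse;
\item[(III)] a nontrivial selection algebra.
\end{enumerate}
For members of abelian varieties, step (I) was carried out in
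\cite{kks-free}. The next theorem needs no assumption on the variety.

\begin{thm}\label{I}
If $\m A$ is abelian and not affine, then $\HSP(\m A)$ contains a
nontrivial algebra with a compatible partial order that has a least
element $0$, where $\{0\}$ is a subuniverse.
\end{thm}

\begin{proof}
Let $\m F$ be free in $\HSP(\m A)$ on $o,x,y,z,\dots$. It embeds in a
power of $\m A$, so it is abelian. Let $\m E$ and $\m K$ be its
subalgebras generated by $\{o,x\}$ and $\{o\}$, and let $\le$ be the
compatible quasiorder of $\m E$ generated by $K\times E$. If
$x\not\le o$, then $\m E/({\le}\cap{\ge})$ is the required algebra. We
assume $x\le o$ and produce a Maltsev term.

The assumption yields unary terms $w_0=x,w_1,\dots,w_n=o$, binary terms
$t_i$, closed terms $c_i$ and unary terms $a_i$ such that $\m A$
satisfies
\begin{equation}\label{chain}
w_{i-1}(x)\approx t_i(x,c_i),\qquad
w_i(x)\approx t_i(x,a_i(x))\qquad(1\le i\le n).
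\end{equation}

Let $\m B\in\HSP(\m A)$, with a fixed value of $o$. A \emph{basic shift}
of $\m B$ is an operation $g(x,a(y))$, where $g$ and $a$ are terms and,
for some closed term $c$, the equality $g(x,c)=x$ holds throughout
$\m B$. The \emph{shifts} are the members of the monoid generated by the
basic shifts under the product $(j\circ k)(x,y)=j(k(x,y),y)$. The
identity element is the operation $x$.

\begin{clm}\label{shifts}
If the shifts of $\m B$ form a group, then some ternary term is a
Maltsev operation on $\m B$.
\end{clm}

\cproof
We show by induction that each $w_i(x)$ equals $j(x,x)$ for some shift
$j$. This is clear for $i=0$. Suppose that $w_{i-1}(x)=j(x,x)$, and let
$g(x,z)=j^{-1}(t_i(x,z),x)$. By \eqref{chain} we have $g(x,c_i)=x$, so
$k(x,y)=g(x,a_i(y))$ is a basic shift. Moreover
$(j\circ k)(x,x)=t_i(x,a_i(x))=w_i(x)$.

For $i=n$ we get a shift $j$ with $j(x,x)=o$. Put
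$m(x,y,z)=j^{-1}(j(x,y),z)$. Then $m(x,y,y)=x$, and
$m(x,x,z)=j^{-1}(j(z,z),z)=z$.
\cqed

We apply this claim first to $M(\m F)$ and then to $\m F$.

\begin{clm}\label{almost}
There is a term $m'$ such that $[m'(a,b,c)]=[a]-[b]+[c]$ for all
$a,b,c\in F$.
\end{clm}

\cproof
On $M(\m F)$ all terms are additive, and closed terms are $0$. Put
$b_i(y)=t_i(o,a_i(y))$. By \eqref{chain}, $b_i=w_i-w_{i-1}$ on
$M(\m F)$, so $\sum_ib_i(y)=-y$. A basic shift $g(x,a(y))$ of $M(\m F)$
has the form $x+r(y)$ with $r$ additive. The product of the basic shifts
$g(x,a(b_i(y)))$ is $x-r(y)$. Hence the shifts form a group, and
Claim~\ref{shifts} gives a term $m$ with coefficients $1,-1,1$. By
\eqref{linear},
\[
[m(a,b,c)]=[a]-[b]+[c]+e,\qquad\text{where } e=[m(o,o,o)]-[o].
\]
The closed term $o'=m(m(o,o,o),o,o)$ satisfies $[o']=[o]+2e$. So we may
take $m'(x,y,z)=m(m(x,y,z),o',o)$.
\cqed

Now let $g(x,c)=x$ hold in $\m F$, and for $a\in F$ let $\tau_a$ be the
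map $x\mapsto g(x,a)$ on $F$. Since $\tau_c$ is the identity, the term
condition makes every $\tau_a$ injective. Changing the underlined $c$ to
$b$ in
\[
\tau_c\tau_{\underline c}\tau_a(x)=\tau_a\tau_{\underline c}\tau_c(x)
\]
shows that $\tau_b\tau_a=\tau_a\tau_b$. So the maps $\tau_a$ generate a
cancellative commutative monoid, which embeds in an abelian group $G$.
Lemma~\ref{cross}, applied for each $x$ to the polynomial
$(a,b)\mapsto\tau_a\tau_b(x)$, gives $\tau_p\tau_s=\tau_q\tau_r$ for
every $1,1$-matrix. Hence $[a]\mapsto\tau_a$ defines a homomorphism
$\widehat F\to G$, and Claim~\ref{almost} shows that
$\tau_a\tau_{m'(c,a,c)}=\tau_c^2$ is the identity.

Thus the basic shift $g(x,a(y))$ has the inverse $g(x,m'(c,a(y),c))$. By
Claim~\ref{shifts} some ternary term is a Maltsev operation on $\m F$.
As $o$ is a free generator, we may replace it by $x$ to get a Maltsev
term for $\m A$.
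\end{proof}

Step (II) adapts the proof of \cite[Theorem~3.3]{kks}. That proof uses
the term condition twice. Each use can be confined to one abelian
congruence, provided that we change the algebra in between.

\begin{thm}\label{II}
Assume that each nontrivial $2$-generated member of a variety
$\mathcal V$ has a nontrivial abelian congruence. If $\mathcal V$
contains an ordered algebra as in Theorem~\ref{I}, then it contains a
nontrivial strongly abelian algebra with a $1$-element subuniverse.
\end{thm}

\begin{proof}
Consider two properties of an algebra with a subuniverse $\{0\}$.
\begin{enumerate}
\item[(P)] For every polynomial $f$, if $f(\wec a)=0$ then
$f(\wec 0)=0$.
\item[(R)] In every $1,1$-matrix, $q=r=0$ if and only if $p=s=0$.
\end{enumerate}
The given ordered algebra satisfies (P), since
$0\le f(\wec 0)\le f(\wec a)$.

Write $a\sim b$ if $f(a)=0\Leftrightarrow f(b)=0$ for all unary
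polynomials $f$. This is a congruence with $\{0\}$ as a class. Call the
algebra \emph{reduced} if $\sim$ is equality. The quotient by $\sim$ is
reduced. Properties (P) and (R) pass to this quotient, and to
subalgebras containing $0$. So a nontrivial algebra with (P), or with
(P) and (R), may be replaced by one that is also $2$-generated and
reduced. The new algebra has a nontrivial abelian congruence $\alpha$.
The class $0/\alpha$ is a subuniverse. It is nontrivial, since some
unary polynomial sends exactly one member of a nontrivial $\alpha$-pair
to $0$.

Doing this once, and passing to $0/\alpha$, we obtain a nontrivial
abelian algebra with (P). It also satisfies (R). Indeed, if
$t(\wec a,\wec v)=0=t(\wec b,\wec u)$, then
$t(\wec 0,\wec v)=0=t(\wec 0,\wec u)$ by (P), and so
$t(\wec b,\wec v)=t(\wec b,\wec u)=0$. The rest of (R) follows by
symmetry.

Doing it again, we obtain a reduced algebra with (P) and (R) and a
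nontrivial abelian congruence $\alpha$. It suffices to show that
$\alpha$ is strongly abelian, for then $0/\alpha$ is the required
algebra.

Suppose that an $\alpha,\alpha$-matrix has $q=r\ne s$. Some unary
polynomial sends exactly one of $r,s$ to $0$, and by (R) that one is
$s$. After applying this polynomial we may assume that $q=r\ne0=s$. Let
$f$ be any unary polynomial. If $f(q)=0$, then $f(p)=0$ by (R). If
$f(p)=0$, then $f(s)=f(0)=0$ by (P), so $f(q)=0$ by (R). Hence $p=q$.
Since $r\ne s$, this contradicts the term condition for $\alpha$.
\end{proof}

Step (III) is an infinite counterpart of the representation of finite
simple strongly abelian algebras by matrix powers
\cite[Chapter~13]{hm}.

\begin{thm}\label{III}
If $\m T$ is a nontrivial strongly abelian algebra with a subuniverse
$\{0\}$, then $\HSP(\m T)$ contains a selection algebra on $\{0,1\}^X$
for some nonempty set $X$.
\end{thm}

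\begin{proof}
In this proof an operation means a term operation of $\m T$ with $o=0$.
If $u$ is an idempotent operation, then
$u(\wec x)=u(u(\wec x),\dots,u(\wec x))$, and the strong term condition
gives
\begin{equation}\label{decomp}
u(y_1,\dots,y_{i-1},u(\wec x),y_{i+1},\dots)=
u(y_1,\dots,y_{i-1},x_i,y_{i+1},\dots).
\end{equation}
Call $e_i(x)=u(0,\dots,x,\dots,0)$, with $x$ in place $i$, the $i$th
\emph{component} of $u$. Then $e_i^2=e_i$. Let $E$ be the set of all
components of idempotent operations. Each member of $E$ has the form
$t(x,0)$ with $t$ binary and idempotent. Given two such operations $s$
and $t$, put $u(x,y,z,w)=s(t(x,y),t(z,w))$. Then $s(x,0)=u(x,x,0,0)$ and
$t(x,0)=u(x,0,x,0)$. By \eqref{decomp} their composite in either order
is $u(x,0,0,0)$. So $E$ is a commutative monoid of idempotent maps.

Choose a submonoid $U\subseteq E$ that is maximal among those omitting
the zero map. Every idempotent operation $u$ has a component in $U$.
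Otherwise maximality would give $g\in U$ with $e_ig=0$ for all $i$, and
then $g(x)=u(e_1g(x),e_2g(x),\dots)=0$ by \eqref{decomp}.

For operations of the same arity write $f\equiv f'$ if $ef=ef'$ for some
$e\in U$. This equivalence relation is preserved when operations are
substituted for the variables. Call $f$ \emph{split} if
$f(g_1(x),\dots,g_n(x))\equiv x$ for some unary operations $g_i$. The
identity map is split, and the zero map is not. If $f(h_1,\dots,h_n)$ is
split, then so is $f$.

\begin{clm}\label{split}
If $f$ is split, then $f(\wec x)\equiv h(x_i)$ for some index $i$ and
some split unary operation $h$. The index $i$ and the $\equiv$-class of
$h$ are unique.
\end{clm}

\cproof
Let $ef(g_1(x),\dots,g_n(x))=e(x)$, where $e(x)=t(x,0)$ belongs to $U$
and $t$ is idempotent. Since $t(z,y)=t(e(z),y)$, the operation
\[
u(x_0,x_1,\dots,x_n)=t\big(f(g_1(x_1),\dots,g_n(x_n)),x_0\big)
\]
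is idempotent. Let $e_0,\dots,e_n$ be its components. From
$e(z)=u(0,z,\dots,z)$ and \eqref{decomp} we get $e_0e=0$, and $e_ie=e_i$
for $i\ge1$. Hence $e_i\in U$ for some $i\ge1$. Put $f'=e_if=e_ief$.
Then $f'\equiv f$, and
\[
f'(0,\dots,g_i(z),\dots,0)=e_iu(0,\dots,z,\dots,0)=e_i(z).
\]
Taking $z=f'(\wec x)$ gives
$f'(0,\dots,g_i(f'(\wec x)),\dots,0)=f'(\wec x)$. By the strong term
condition, $f'(\wec x)=f'(0,\dots,x_i,\dots,0)$. Call this operation
$h(x_i)$. It is split because $f$ is. If also $h(x_i)\equiv h'(x_j)$
with $j\ne i$, then setting $x_j=0$ gives $h\equiv0$, which is
impossible.
\cqed

Let $X$ be the set of $\equiv$-classes $\bar h$ of split unary
operations $h$. To each operation $f$ assign a selection $f^\sharp$ on
$X$ by
\[
f^\sharp(a_1,\dots,a_n)(\bar h)=
\begin{cases}
a_i(\bar k)&\text{if $hf$ is split and } hf(\wec x)\equiv k(x_i),\\
0&\text{if $hf$ is not split.}
\end{cases}
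\]
Projections go to projections. Now consider a composite
$f(g_1,\dots,g_n)$. If $hf$ is not split, then neither is
$hf(g_1,\dots,g_n)$. If $hf(\wec x)\equiv k(x_i)$, then
$hf(g_1,\dots,g_n)\equiv kg_i$. In both cases
$f(g_1,\dots,g_n)^\sharp$ and $f^\sharp(g_1^\sharp,\dots,g_n^\sharp)$
agree at $\bar h$. So the assignment preserves composition, and the
resulting selection algebra satisfies all identities of $\m T$.
\end{proof}

\begin{thm}\label{solvable}
Let $\mathcal V$ be a variety whose $2$-generated members are solvable.
The following are equivalent.
\begin{enumerate}
\item Some abelian member of $\mathcal V$ is not affine.
\item $\mathcal V$ has a nontrivial strongly abelian member.
\item $\mathcal V$ contains a selection algebra on $\{0,1\}^X$ for some
nonempty set $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems~\ref{I}, \ref{II} and \ref{III} give (1)$\Rightarrow$(3).
Selection algebras are strongly abelian, and strongly abelian algebras
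have no Maltsev pairs. Hence (3)$\Rightarrow$(2)$\Rightarrow$(1).
\end{proof}

\begin{cor}\label{minimal}
A minimal variety whose $2$-generated members are solvable is affine or
is generated by a selection algebra.
\end{cor}

\begin{proof}
A nontrivial $2$-generated member has a nontrivial abelian quotient,
which generates the variety. If this quotient is affine, then so is the
variety. Otherwise Theorem~\ref{solvable} applies.
\end{proof}

\begin{remark}
Solvability cannot be dropped from Theorem~\ref{solvable}. The algebra
$\langle\mathbb R;(x+y)/2\rangle$ is abelian and not affine. Its
operation is idempotent and commutative, so every strongly abelian
member of the variety it generates is trivial.
\end{remark}

\section{Abelian varieties}\label{abelian}

Throughout this section $\mathcal V$ is an abelian variety and
$\m A\in\mathcal V$. We show that the commutative terms of $\mathcal V$
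detect every failure of the strong term condition, and then we use them
to compare $\m A$ with $M(\m A)$.

A term $\kappa(x,y)$, which may contain $o$, is \emph{commutative} if
$\mathcal V\models\kappa(x,y)\approx\kappa(y,x)$. A term $t(x,\wec y)$
\emph{separates} a pair $(a,b)$ if $t(a,\wec c)\ne t(b,\wec c)$. By the
term condition this depends neither on $\wec c$ nor on the value of $o$.
A pair $(p,q)$ is \emph{linear} if it is the first row of a $1,1$-matrix
with $q=r$. Unary polynomials and homomorphisms preserve linear pairs.
If $\kappa$ is a commutative polynomial, then
$(\kappa(a,a),\kappa(a,b))$ is linear.

The first lemma is a substitute for the terms that Klukovits
\cite{kluk} found in Hamiltonian varieties. The idea of its proof goes
back to \cite[Theorem~7.1]{mv} and \cite[Lemma~3.6]{kks}.

\begin{lm}\label{cancel}
Let $t(\wec x,\wec y)$ be a term with
$t(\wec a,\wec u)\ne t(\wec a,\wec v)$ in $\m A$. Then this pair is
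separated by a term $g(w,\wec x)$ for which
\[
\mathcal V\models
g(t(\wec x,\wec y),\wec x)\approx g(t(\wec x',\wec y),\wec x').
\]
\end{lm}

\begin{proof}
Work in the free algebra on $o,\wec x,\wec x',\wec y,\wec y'$. Its
quotients are abelian, so the congruence generated by
$(t(\wec x,\wec y),t(\wec x,\wec y'))$ relates $t(\wec x',\wec y)$ to
$t(\wec x',\wec y')$. These two elements are therefore joined by a chain
whose links have the form
\[
\big\{g_i(t(\wec x,\wec y),\wec x,\wec x',\wec y,\wec y'),\;
g_i(t(\wec x,\wec y'),\wec x,\wec x',\wec y,\wec y')\big\}
\]
for terms $g_i$. Substituting $\wec y$ for $\wec y'$ collapses every
link. Hence
\[
\mathcal V\models
g_i(t(\wec x,\wec y),\wec x,\underline{\wec x',\wec y,\wec y})
\approx t(\wec x',\wec y)
\]
for all $i$. The left side is thus independent of $\wec x$. By the term
condition it stays so when the underlined variables are replaced by $o$.
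On the other hand, substituting $\wec a,\wec a,\wec u,\wec v$ for
$\wec x,\wec x',\wec y,\wec y'$ gives a chain in $\m A$ with distinct
ends, so some $g_i$ separates the given pair. Take
$g(w,\wec x)=g_i(w,\wec x,o,\dots,o)$.
\end{proof}

\begin{lm}\label{commutative}
Every linear pair $(p,q)$ with $p\ne q$ is separated by a commutative
term.
\end{lm}

\begin{proof}
We first find a term $d(x,y)$ that separates $(p,q)$ and satisfies
$d(x,x)\approx d(y,y)$ in $\mathcal V$. Write $p=t(\wec a,\wec u)$ and
$q=t(\wec a,\wec v)=t(\wec b,\wec u)$. By appending parameters to
$\wec u$ and $\wec v$ we may assume that $t$ is a term.
Lemma~\ref{cancel} yields a term $g$ with
\[
g(p,\wec a)=g(q,\wec b)\ne g(p,\wec b).
\]
Apply the lemma again, to the term $g(w,\wec x)$ and the inequality
$g(p,\wec a)\ne g(p,\wec b)$. We get a term $h$ that separates
$(g(q,\wec b),g(p,\wec b))$ and for which $h(g(w,\wec x),w)$ is
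independent of $w$ in $\mathcal V$. Then $d(x,y)=h(g(x,o,\dots,o),y)$
has the desired properties.

The pair $(d(p,o),d(q,o))$ is again linear and nontrivial, so it is
separated by a term $d'$ of the same kind. In $\mathcal V$ we have
\[
d'\big(d(x,\underline x),d(\underline y,y)\big)\approx
d'\big(d(y,\underline x),d(\underline y,x)\big),
\]
because on each side the two arguments of $d'$ are equal. Changing the
underlined variables to $o$ shows that $d'(d(x,o),d(o,y))$ is
commutative. This term separates $(p,q)$.
\end{proof}

Let $\sigma=\sigma(\m A)$ be the set of pairs that no commutative term
separates. It is an equivalence relation. If $\kappa$ separates
$(t(a,\wec c),t(b,\wec c))$, then the commutative term
$\kappa(t(x,o,\dots,o),t(y,o,\dots,o))$ separates $(a,b)$. So $\sigma$
is a congruence.

\begin{lm}\label{sigma}
The following are equivalent for $\theta\in\Con(\m A)$.
\begin{enumerate}
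\item $\theta$ is strongly abelian.
\item $\theta\le\sigma$.
\item Every linear pair in $\theta$ is trivial.
\end{enumerate}
In particular, every linear pair in $\sigma$ is trivial.
\end{lm}

\begin{proof}
Assume (1), and let $(a,b)\in\theta$. For a commutative term $\kappa$,
the equality $\kappa(a,b)=\kappa(b,a)$ gives $\kappa(a,b)=\kappa(a,a)$.
This proves (2). Lemma~\ref{commutative} gives (2)$\Rightarrow$(3). If
(3) holds, then a $\theta,\theta$-matrix with $q=r$ has $p=q$, and hence
$r=s$.
\end{proof}

Call a term \emph{symmetric} if it is invariant in $\mathcal V$ under
all permutations of its variables. All coefficients of a symmetric term
$\lambda$ are equal, and we denote them by $\partial\lambda$.

\begin{lm}\label{symmetric}
If $\lambda$ is symmetric and $\kappa$ is commutative, then
$\kappa(\lambda(\wec x),\lambda(\wec y))$ is symmetric, with coefficient
$\partial\kappa\,\partial\lambda$.
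\end{lm}

\begin{proof}
It suffices to see that $x_1$ and $y_1$ may be interchanged. For this,
change the underlined $\wec z$ to a new tuple of variables in
\[
\kappa(\lambda(x_1,\wec z),\lambda(y_1,\underline{\wec z}))\approx
\kappa(\lambda(y_1,\wec z),\lambda(x_1,\underline{\wec z})).\qedhere
\]
\end{proof}

Stronkowski and Stanovsk\'y \cite{ss} proved that an abelian algebra
with a commutative cancellative polynomial is quasi-affine. The next
lemma is of the same nature, but no single term need be cancellative.

\begin{lm}\label{kernel}
If $[a]=[b]$ in $\widehat A$, then $(a,b)\in\sigma$.
\end{lm}

\begin{proof}
Suppose that $(a,b)\notin\sigma$, so that a binary symmetric term
separates $(a,b)$. Whenever a symmetric term $\lambda$ of arity at least
$2$ separates $(a,b)$, the pair
$(\lambda(a,a,o,\dots,o),\lambda(a,b,o,\dots,o))$ is linear and
nontrivial. Lemmas~\ref{commutative} and \ref{symmetric} then give a
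symmetric term of twice the arity that separates $(a,b)$. So there are
such terms of arbitrarily large arity.

Interchanging the columns of a matrix changes the sign of $p-q-r+s$.
Hence $[a]=[b]$ means that there are $1,1$-matrices, with entries
$p_i,q_i,r_i,s_i$, for which the lists
\[
(a,q_1,r_1,\dots,q_k,r_k)\quad\text{and}\quad(b,p_1,s_1,\dots,p_k,s_k)
\]
are rearrangements of each other. Choose a symmetric term $\lambda$ of
arity greater than $2k$ that separates $(a,b)$, and fill its unused
places with $o$. Symmetry and $k$ applications of Lemma~\ref{cross} give
\[
\lambda(a,q_1,r_1,\dots)=\lambda(b,p_1,s_1,\dots)
=\lambda(b,q_1,r_1,\dots),
\]
a contradiction.
\end{proof}

The integral monoid ring of the unary terms acts on every $M(\m A)$,
$\m A\in\mathcal V$. Let $R$ be its quotient by the common annihilator
of these modules. Homomorphisms of algebras induce homomorphisms of
$R$-modules. Let $I\subseteq R$ be the additive subgroup generated by
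the coefficients of the commutative terms. It is an ideal, since
$u(\kappa(v(x),v(y)))$ is commutative whenever $\kappa$ is. Each
submodule $N$ of $M(\m A)$ defines a congruence
\[
\theta_N=\{(a,b)\in A^2\mid [b]-[a]\in N\}.
\]

\begin{lm}\label{idempotent}
$I^2=I$.
\end{lm}

\begin{proof}
Let $\m F$ be free on $o,x,y$, and put $\delta=[y]-[x]\in M(\m F)$.
Every $M(\m A)$ is generated by homomorphic images of $\delta$, so
$r\delta=0$ implies $r=0$ for $r\in R$. Let $N=I^2\delta$, and let
$\kappa$ be commutative. The linear pair $(\kappa(x,x),\kappa(x,y))$ has
difference $(\partial\kappa)\delta$. For every commutative $\kappa'$ we
have $(\partial\kappa'\,\partial\kappa)\delta\in N$, so no commutative
term separates the image of this pair in $\m F/\theta_N$. By
Lemma~\ref{commutative} the image is trivial. Thus
$(\partial\kappa)\delta\in I^2\delta$, and $\partial\kappa\in I^2$.
\end{proof}

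Let $L(\m A)$ be the set of submodules $N$ of $M(\m A)$ with $IN=N$.
Since $I^2=I$, it is a complete lattice with joins $\sum N_j$ and meets
$I\bigcap N_j$. For arbitrary submodules $N_j$ we have
\[
I\bigcap N_j=I^2\bigcap N_j\subseteq I\bigcap IN_j\subseteq I\bigcap N_j.
\]
So $N\mapsto IN$ is a lattice homomorphism from the full submodule
lattice onto $L(\m A)$. In particular, $L(\m A)$ is modular.

Finally we recall the algebra $\m S_{\m A,\theta}$ of \cite{kks-free}.
Regard $\theta\in\Con(\m A)$ as a subalgebra of $\m A^2$, and factor by
the least congruence that collapses the diagonal. By the term condition
the diagonal is a whole class of this congruence. The quotient is
$\m S_{\m A,\theta}$, and the class of the diagonal is written $0$.

\begin{thm}\label{structure}
Let $\mathcal V$ be an abelian variety, let $R$ and $I=I^2$ be as above,
and let $\m A\in\mathcal V$.
\begin{enumerate}
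\item $\sigma$ is the largest strongly abelian congruence of $\m A$, and
$\m A/\sigma$ is quasi-affine.
\item The map $\theta\mapsto IM(\theta)$ is a complete lattice
homomorphism from $\Con(\m A)$ onto the modular lattice $L(\m A)$.
Congruences $\alpha\le\beta$ have the same image if and only if
$\beta/\alpha$ is strongly abelian.
\item A congruence $\theta$ of $\m A$ is strongly abelian if and only if
the algebra $\m S_{\m A,\theta}$ is strongly abelian.
\item The strongly abelian members of $\mathcal V$ form the subvariety
$\mathcal S$ defined by the identities $\kappa(x,y)\approx\kappa(o,o)$,
where $\kappa$ ranges over the commutative terms. Moreover
\begin{gather*}
\mathcal S=\mathcal V\iff I=0,\\
\mathcal S\text{ is trivial}\iff I=R\iff\mathcal V\text{ is affine}.
\end{gather*}
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first assertion is part of Lemma~\ref{sigma}. If a commutative
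term $\kappa$ separates $(a,b)$, then the nontrivial linear pair
$(\kappa(a,a),\kappa(a,b))$ lies outside $\sigma$. So $\kappa$ also
separates the image of $(a,b)$ in $\m B=\m A/\sigma$, and
$\sigma(\m B)=0$. By Lemma~\ref{kernel} the map $b\mapsto[b]-[o]$ from
$B$ to $M(\m B)$ is injective. By \eqref{linear} it carries the
operations of $\m B$ to restrictions of module polynomials.

(2) We begin by describing inclusions between images.

\begin{clm}\label{inclusion}
For $\theta,\psi\in\Con(\m A)$ we have $IM(\theta)\subseteq IM(\psi)$ if
and only if $\kappa(a,a)\equiv_\psi\kappa(a,b)$ for all
$(a,b)\in\theta$ and all commutative terms $\kappa$.
\end{clm}

\cproof
The second condition gives $IM(\theta)\subseteq M(\psi)$, and
multiplying by $I$ gives the first. Conversely, assume the first
condition. The difference of the linear pair
$(\kappa(a,a),\kappa(a,b))$ then lies in $M(\psi)$, so it vanishes in
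$M(\m A/\psi)$. By Lemma~\ref{kernel} the image of this pair lies in
$\sigma(\m A/\psi)$, and by Lemma~\ref{sigma} the image is trivial.
\cqed

For $\alpha\le\beta$ the claim says that $IM(\alpha)=IM(\beta)$ exactly
when $\beta/\alpha\le\sigma(\m A/\alpha)$, that is, when $\beta/\alpha$
is strongly abelian.

To prove surjectivity let $N\in L(\m A)$. Clearly
$IM(\theta_N)\subseteq N$. Any $w\in N$ can be written as
$\sum_{i=1}^{2^k}([b_i]-[a_i])$ for some $k\ge1$. Given commutative
terms $\kappa_1,\dots,\kappa_k$, Lemma~\ref{symmetric} provides a
symmetric term $\lambda$ of arity $2^k$ with
$\partial\lambda=\partial\kappa_1\cdots\partial\kappa_k$. By
\eqref{linear},
\[
[\lambda(\wec b)]-[\lambda(\wec a)]=(\partial\lambda)w\in N,
\]
so this element belongs to $M(\theta_N)$. Hence
$I^kw\subseteq M(\theta_N)$, and $Iw=I^{k+1}w\subseteq IM(\theta_N)$. It
follows that $N=IN=IM(\theta_N)$.

Joins are preserved because $M(\bigvee\psi_j)=\sum M(\psi_j)$. By
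surjectivity the meet of the modules $IM(\psi_j)$ equals $IM(\theta)$
for some $\theta$. The condition in Claim~\ref{inclusion} holds for
$\theta$ and every $\psi_j$, hence for $\theta$ and $\bigcap\psi_j$. So
$IM(\theta)\subseteq IM(\bigcap\psi_j)$, and meets are preserved too.

(3) In $\m S_{\m A,\theta}$ take $o=0$. By Lemma~\ref{sigma} this
algebra is strongly abelian exactly when $\kappa(s,0)=0$ for all its
elements $s$ and all commutative terms $\kappa$. If $s$ is the class of
$(a,b)\in\theta$, then this equality says that
$(\kappa(a,o),\kappa(b,o))$ lies on the diagonal. So the condition is
equivalent to $\theta\le\sigma$.

(4) The first assertion is Lemma~\ref{sigma} for $\theta=1$. By (2),
$\m A$ is strongly abelian exactly when $IM(\m A)=0$. This gives the
criterion for $\mathcal S=\mathcal V$.

Suppose that $\mathcal V$ has a Maltsev term $m$. Then $\mathcal S$ is
trivial. Changing the underlined $y$ to $o$ in
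$m(x,\underline y,y)\approx m(y,\underline y,x)$ shows that $m(x,o,y)$
is commutative. Its coefficient is $1$, so $I=R$.

Suppose that $\mathcal V$ is not affine. By Theorem~\ref{solvable} it
contains a selection algebra $\m B$ on $P^X$, where we may take
$(P,0)=(\mathbb Z,0)$. Thus $\mathcal S$ is nontrivial. The operations
of $\m B$ are additive, so $[b]\mapsto b$ maps $M(\m B)$ onto
$\mathbb Z^X$. Hence $M(\m B)\ne0=IM(\m B)$, and $I\ne R$.
\end{proof}

\begin{cor}\label{simple}
A subdirectly irreducible algebra in an abelian variety is quasi-affine
or has a strongly abelian monolith. In particular, a simple algebra in
an abelian variety is quasi-affine or strongly abelian. \qed
\end{cor}

\begin{remark}
The word ``quasi-affine'' cannot be replaced by ``affine'', even
locally. Let $\m A$ be $\mathbb R$ with all operations $\sum r_ix_i$
whose \emph{norm} $\sum|r_i|$ is less than $1$. These operations and the
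projections form a clone. The algebra is simple, since $rx+c$ is a
polynomial whenever $|r|<1$. The operation $(x+y)/3$ shows that it is
not strongly abelian. It has no Maltsev pair, as that would require a
polynomial with coefficients $1,-1,1$.

Nevertheless $\HSP(\m A)$ is abelian. Let $t(\wec x,\wec y)$ have norm
$\nu<1$, and choose $n$ with $\nu+2/n<1$. The linear forms
\[
w_k=\Big(1-\frac kn\Big)t(\wec x',\wec y)+\frac kn\,t(\wec x',\wec y'),
\qquad g_k(z)=w_k+\frac{z-t(\wec x,\wec y)}n
\]
have norm less than $1$ for $0\le k\le n$. They satisfy
$g_k(t(\wec x,\wec y))=w_k$ and $g_k(t(\wec x,\wec y'))=w_{k+1}$ for
$k<n$. So throughout $\HSP(\m A)$ the equality
$t(\wec x,\wec y)=t(\wec x,\wec y')$ implies $w_0=w_n$, which is the
term condition for $t$.
\end{remark}

\section{A minimal nilpotent variety}\label{nilpotent}

The \emph{center} of an algebra consists of the pairs $(a,b)$ such that
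\[
t(a,\wec c)=t(a,\wec d)\iff t(b,\wec c)=t(b,\wec d)
\]
for all terms $t$ and all tuples $\wec c,\wec d$. It is an abelian
congruence. We call an algebra \emph{$2$-step nilpotent} if its quotient
by the center is abelian. Such an algebra is solvable.

\begin{thm}\label{example}
There is a minimal variety $\mathcal M$ of $2$-step nilpotent algebras
that contains both a nontrivial strongly abelian algebra and an algebra
in which a term satisfies the Maltsev identities on a $2$-element set.
Consequently $\mathcal M$ has no Maltsev term, has no nontrivial
strongly solvable subvariety, and is not abelian.
\end{thm}

\begin{proof}
The last sentence follows from the first, by the remarks on Maltsev
pairs in Section~\ref{prelim} and by Theorem~\ref{structure}~(4). We
first construct a variety $\mathcal W$ with all the required properties
except minimality.

Let $X=\{0,1,2\}^{\mathbb N}$, and let $A$ be the set of continuous
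functions $X\to\mathbb Z_2$. Each $a\in A$ depends only on a finite set
$D$ of coordinates. Let $\mu(a)\in\mathbb Z_2$ be the sum of its values
over $\{0,1,2\}^D$. Since $3$ is odd, this does not depend on the choice
of $D$.

Call a selection on $X$ \emph{continuous} if the sets $X_i$ are clopen
and the maps $\psi_i$ are continuous. Such selections act faithfully on
$A$. Let $\mathcal C$ consist of the projections and of the continuous
selections $f$ such that
\begin{enumerate}
\item[(i)] $\mu(f(a_1,\dots,a_n))$ depends only on
$\mu(a_1),\dots,\mu(a_n)$;
\item[(ii)] there is an infinite set of coordinates on which no value of
$f$ depends.
\end{enumerate}
This is a clone containing the constant $0$. Let
$\m A=\langle A;\mathcal C\rangle$ and $\mathcal W=\HSP(\m A)$. The
algebra $\m A$ is strongly abelian. By (i) it has a quotient $\m Q$ on
$\mathbb Z_2$, with quotient map $\mu$.

\begin{clm}\label{KH}
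Some term acts on $\m Q$ as $x+y+z$. Furthermore, for every term
$t(\wec w,\wec c)$ and every tuple of terms $\wec s(\wec x,\wec u)$ of
the same length as $\wec w$, there are terms $K$ and $H$ such that
$\mathcal W$ satisfies
\begin{equation}\label{KHeq}
\begin{aligned}
K(\wec s(\wec x,\wec v),\wec y,\wec v,\wec c)&\approx
t(\wec s(\wec y,\wec v),\wec c),\\
K(\wec s(\wec x,\wec u),\wec y,\wec v,\wec c)&\approx
H\big(t(\wec s(\wec y,\wec u),\wec c),\wec y,\wec u,\wec v\big).
\end{aligned}
\end{equation}
\end{clm}

\cproof
Let $N\subseteq\mathbb N$ be infinite, and let $n\in N$. Choose an
injection $\pi\colon\mathbb N\to\mathbb N$ that fixes
$\mathbb N\setminus N$ pointwise and whose range omits infinitely many
numbers, including $n$. Define $\eta a(\xi)=a(\xi\circ\pi)$. Then $\eta$
preserves $\mu$, and it fixes every function that does not depend on the
coordinates in $N$. Let $m(a_0,a_1,a_2)(\xi)=a_{\xi_n}(\xi)$. If no
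$a_i$ depends on coordinate $n$, then
\[
\mu(m(a_0,a_1,a_2))=\mu(a_0)+\mu(a_1)+\mu(a_2).
\]
So $m(\eta x,\eta y,\eta z)$ lies in $\mathcal C$ and acts on $\m Q$ as
$x+y+z$.

If $t$ is the projection onto $c_j$, let $K=c_j$ and let $H$ be the
first projection. If $t$ is the projection onto $w_j$, let
$K=H=s_j(\wec y,\wec v)$. Otherwise take for $N$ the set given by (ii)
for $t$, and define $\eta$ and $m$ as above.

For a continuous selection $f(\wec x,\wec u)$, let $\chi$ be the
characteristic function of the set of $\xi\in X$ at which $f$ reads from
$\wec u$. Put $f^*(z,\wec y)=\chi z+f(\wec y,\wec 0)$. This is a
continuous selection, possibly outside $\mathcal C$, and
$f^*(f(\wec x,\wec u),\wec y)=f(\wec y,\wec u)$. Write
$\wec a=\wec s(\wec y,\wec u)$, $\wec b=\wec s(\wec y,\wec v)$ and
$\wec z^*=(s_j^*(z_j,\wec y))_j$, and define
\begin{align*}
K(\wec z,\wec y,\wec v,\wec c)&=
m\big(t(\wec z^*,\wec c),\,t(\wec z^*,\wec c),\,t(\wec b,\wec c)\big),\\
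H(z,\wec y,\wec u,\wec v)&=
m\big(\eta z,\,\eta t^*(z,\wec a),\,\eta t^*(z,\wec b)\big).
\end{align*}
Both are continuous selections satisfying (ii). They satisfy (i) because
\[
\mu(K)=\mu(t(\wec b,\wec c)),\qquad
\mu(H)=\mu(z)+\mu(t(\wec a,\wec 0))+\mu(t(\wec b,\wec 0)).
\]
The first identity of \eqref{KHeq} holds since $m$ is idempotent. Both
sides of the second equal
$m(t(\wec a,\wec c),t(\wec a,\wec c),t(\wec b,\wec c))$.
\cqed

We obtain a minimal variety as a limit of matrix powers. The
construction imitates Goodearl's simple limits of matrix algebras
\cite{goodearl}, with selections in the role of point evaluations.

For $\m B\in\mathcal W$ and a set $Y$, let $\m B^{[Y]}$ be the algebra
on $B^Y$ that has one $k$-ary operation $F=(f_\rho)_{\rho\in Y}$ for
each family of $\mathcal W$-terms $f_\rho$ in the variables
$x_{i,\tau}$, $1\le i\le k$, $\tau\in Y$. Here $x_{i,\tau}$ stands for
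coordinate $\tau$ of argument $i$, and $f_\rho$ computes coordinate
$\rho$ of the value. Each term in this language is equivalent to an
operation symbol, uniformly in $\m B$. Put $S=\{*\}\cup(X\times X)$, and
let $\mathcal L_n$ be the language of the algebras $\m B^{[S^n]}$,
$n\ge0$.

Let $\m B^\sharp$ be the selection algebra obtained by letting
$\mathcal C$ act on the $X$th power of the pointed set $(B,0)$. It lies
in $\mathcal W$. So does $\m B'=\m B\times(\m B^\sharp)^X$, whose
universe is $B^S$ and whose operations are operations of $\m B^{[S]}$.
We therefore have maps $\varphi\colon\mathcal L_n\to\mathcal L_{n+1}$,
independent of $\m B$, such that $F$ acts on $(\m B')^{[S^n]}$ exactly
as $\varphi F$ acts on $\m B^{[S^{n+1}]}$. The embedding $b\mapsto(b,0)$
of $\m B$ into $\m B'$ induces injections
\[
B\to B^S\to B^{S^2}\to\cdots
\]
that carry each $F$ to $\varphi F$. Let $\m B_\infty$ be the union of
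this chain, in the language $\bigsqcup_n\mathcal L_n$, where
$F\in\mathcal L_n$ acts on $B^{S^k}$ as $\varphi^{k-n}F$ for $k\ge n$.
Let $\mathcal M$ be the variety generated by all $\m B_\infty$.

The $\mathcal L_n$-reduct of $\m B_\infty$ is the union of a chain
formed by $\m B^{[S^n]}$, $(\m B')^{[S^n]}$, $(\m B'')^{[S^n]},\dots$.
Hence $\mathcal M$ satisfies every identity common to the algebras
$\m B^{[S^n]}$, $\m B\in\mathcal W$. It also satisfies
$F\approx\varphi F$. So any finitely many terms are equivalent in
$\mathcal M$ to symbols from a single $\mathcal L_n$.

Each $\m A^{[S^n]}$ is strongly abelian, as one checks coordinatewise.
Thus $\m A_\infty$ is a nontrivial strongly abelian member of
$\mathcal M$. The algebra $\m Q$ is a subalgebra of a reduct of
$\m Q_\infty$, so a term satisfies the Maltsev identities on a
$2$-element subset of $\m Q_\infty$. Two claims finish the proof.

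\begin{clm}
Every member of $\mathcal M$ is $2$-step nilpotent.
\end{clm}

\cproof
Let $t(w,\wec c)$ and $s(\wec x,\wec u)$ be terms, which we take to be
symbols of $\mathcal L_n$. A coordinate $t_\rho$ of $t$ involves
finitely many coordinates $\tau_1,\dots,\tau_k$ of $w$. Apply
Claim~\ref{KH} to $t_\rho$ and $(s_{\tau_1},\dots,s_{\tau_k})$ to get
$K_\rho$ and $H_\rho$. Let $K_\rho$ read the coordinates
$\tau_1,\dots,\tau_k$ of the first argument, and let $H_\rho$ read its
coordinate $\rho$. Then $K=(K_\rho)$ and $H=(H_\rho)$ satisfy
\eqref{KHeq} in $\mathcal M$ for $t$ and $s$.

Now work in a member of $\mathcal M$, and suppose that
$(s(\wec x,\wec u),s(\wec x,\wec v))$ lies in the center. We must show
that $(a,b)=(s(\wec y,\wec u),s(\wec y,\wec v))$ does too. If
$t(a,\wec c)=t(a,\wec d)$, then the second identity of \eqref{KHeq}
gives
\[
K(s(\wec x,\wec u),\wec y,\wec v,\wec c)=
K(s(\wec x,\wec u),\wec y,\wec v,\wec d).
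\]
By centrality we may replace $s(\wec x,\wec u)$ with $s(\wec x,\wec v)$.
The first identity then gives $t(b,\wec c)=t(b,\wec d)$. The converse
follows by interchanging $\wec u$ and $\wec v$.
\cqed

\begin{clm}
$\mathcal M$ is minimal.
\end{clm}

\cproof
Let $F(\wec x)\approx G(\wec x)$ fail in $\mathcal M$, where
$F,G\in\mathcal L_n$. For some $\rho$ the terms $f_\rho$ and $g_\rho$
are distinct selections, so they differ at some $\xi\in X$. Write the
elements of $S^n\times X\times X\subseteq S^{n+1}$ as triples whose last
entry names a copy of $\m B^\sharp$. After interchanging $F$ and $G$ if
necessary, there are $i,\tau,\xi'$ with the following property for every
$\zeta\in X$. Coordinate $(\rho,\xi,\zeta)$ of $\varphi F$ is the
variable $x_{i,(\tau,\xi',\zeta)}$, while the same coordinate of
$\varphi G$ is either $0$ or a variable $x_{j,(\tau',\xi'',\zeta)}$ with
$(j,\tau',\xi'')\ne(i,\tau,\xi')$.

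Choose a bijection $\beta\colon S^{n+1}\to X$. Let
$v\in\mathcal L_{n+1}$ be the unary symbol that copies each coordinate
$\omega$ to position $(\tau,\xi',\beta(\omega))$ and puts $0$ elsewhere.
Let $u$ be the unary symbol whose coordinate $\omega$ reads position
$(\rho,\xi,\beta(\omega))$. With $v(x)$ in place $i$, the variety
$\mathcal M$ satisfies
\[
u\big(F(0,\dots,v(x),\dots,0)\big)\approx x,\qquad
u\big(G(0,\dots,v(x),\dots,0)\big)\approx0.
\]
So every member of $\mathcal M$ that satisfies $F\approx G$ is trivial.
\cqed

This completes the proof of the theorem.
\end{proof}

\end{document}
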